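\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sub}[2]{{}_{#1}{#2}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\BCon}{BCon}
\DeclareMathOperator{\TF}{TF}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma-definition}[theorem]{Lemma-Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
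\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of V-compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compactified Jacobians, reduced curves, good moduli spaces.}
\subjclass[2020]{14H10, 14H40, 14D22}

\begin{abstract}
A theorem of Fava, Pagani and Viviani attaches a compactified Jacobian to every V-stability condition on a family of reduced curves. We give a shorter proof, in the same generality. It rests on one inequality, which describes the effect of splitting a sheaf along a minimal destabilizing subcurve. This inequality yields semistable limits, $\Theta$-completeness and S-completeness, with no need for a theory of semistable sheaves on subcurves.
\end{abstract}

\maketitle
\tableofcontents

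\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{FPVa}, which constructs compactifications of the relative Jacobian of a family of reduced curves from combinatorial data.

For a family $X/S$ of connected reduced curves, let $\TF^\chi_{X/S}$ be the stack of relative torsion-free rank-$1$ sheaves of Euler characteristic $\chi$. When there are reducible fibers this stack is too large to have a proper moduli space, and one has to select a part of it. Following \cite{FPVa}, an open substack of $\TF^\chi_{X/S}$ is called a \textbf{compactified Jacobian stack} if it has a good moduli space \cite{Alp} that is proper over $S$.

After the work of Altman--Kleiman \cite{AK} on integral curves, reducible curves were treated by Oda--Seshadri \cite{OS}, Caporaso \cite{Cap}, Simpson \cite{Sim} and Esteves \cite{Est}. In all their constructions, stability is measured against an additive function on subcurves. Pagani--Tommasi \cite{PT23,PT24} and Viviani \cite{Viv} found fine compactified Jacobians of nodal curves that are not of this kind. The V-stability conditions of \cite{Viv,FPVa} cover both the old and the new examples, and the theorem below is an input to the classification results of \cite{FPVb,FPVc}.

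\subsection*{The results}

Let $X$ be a connected reduced projective curve over an algebraically closed field. Write $\BCon(X)$ for the set of \emph{biconnected} subcurves, that is, those $Y$ for which both $Y$ and $Y^c:=\overline{X\setminus Y}$ are nonempty and connected. Given $\chi\in\ZZ$ and $\s\colon\BCon(X)\to\ZZ$, put $\epsilon_Y:=\s_Y+\s_{Y^c}-\chi$. In this notation, $\s$ is a \textbf{V-stability condition} of characteristic $\chi$ \cite[Def.~4.1]{FPVa} if:
\begin{enumerate}
\item[(V1)] $\epsilon_Y\in\{0,1\}$ for all $Y\in\BCon(X)$;
\item[(V2)] whenever $X$ is partitioned into $Y_1,Y_2,Y_3\in\BCon(X)$,
\[
\Big(\sum_i\epsilon_{Y_i},\ \sum_i\s_{Y_i}-\chi\Big)\in\{(0,0),\,(2,1),\,(3,1),\,(3,2)\}.
\]
\end{enumerate}
A torsion-free rank-$1$ sheaf $I$ on $X$ is \emph{semistable} if $\chi(I)=\chi$ and $\chi(I_Y)\geq\s_Y$ for all $Y\in\BCon(X)$, where $I_Y$ is $I_{|Y}$ modulo torsion. A V-stability condition on a family $X/S$ consists of one on each geometric fiber, compatibly with \'etale specializations. The families of sheaves with semistable geometric fibers form a substack $\Jb_{X/S}(\s)\subseteq\TF^\chi_{X/S}$.

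\begin{theoremalpha}[{\cite[Thm.~A]{FPVa}}]\label{ThmA}
Let $S$ be a quasi-separated, locally Noetherian algebraic space, $X/S$ a family of connected reduced curves, and $\s$ a V-stability condition of characteristic $\chi$ on $X/S$. Then $\Jb_{X/S}(\s)$ is open in $\TF^\chi_{X/S}$ and has a good moduli space that is proper over $S$.
\end{theoremalpha}

The only earlier proof we know of in this generality is that of \cite{FPVa}. Like that proof, ours checks the three valuative criteria of \cite{AHLH}. In \cite{FPVa} this is prepared by defining extended degeneracy sets, restricting $\s$ to degenerate subcurves, and showing that semistable sheaves on subcurves are closed under kernels, images, cokernels and suitable extensions (4.3--4.8 and 5.3--5.8 there). S-completeness further requires a classification of all limits of a sheaf and a comparison of graded sheaves along iterated twists.

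None of this is needed here. We use (V2) through a seesaw property (Lemma~\ref{L:seesaw}), from which we deduce one inequality for sheaves (Proposition~\ref{P:key}). That inequality is applied twice.
\begin{enumerate}
\item It shows that twisting by a minimal destabilizing subcurve preserves bounds already achieved. This leads to semistable limits (Proposition~\ref{P:limits}).
\item It gives a test for a graded sheaf to be semistable (Proposition~\ref{P:graded}). This test settles $\Theta$-completeness and S-completeness together (Proposition~\ref{P:complete}).
\end{enumerate}
The first application also clarifies a point in \cite{FPVa}, where it is stated that semistable limits exist without (V2). In fact (V2) is needed for this step; see Remark~\ref{R:V2}.

Several ideas are borrowed. Twisting and Lemma~\ref{L:Langton} are due to Langton \cite{Lan}; see also \cite[Lemmas~23, 24]{Est} and \cite[\S2.B]{HL}. The seesaw property as a substitute for slopes comes from Rudakov \cite{Rud}. Our choice of twists is modelled on chip-firing with a sink (see \cite{BN}) and on least-index pivoting rules \cite{Bla}. The description of sheaves on the test stacks by graded modules is that of \cite[\S7]{AHLH}. Lemma~\ref{L:seesaw} is in the spirit of Las Vergnas' reduction of oriented matroid extensions to rank two \cite{LV}; such extensions are related to V-stability by Crepeau \cite{Cre}. Finally, Lemma~\ref{L:seesaw}, Lemma-Definition~\ref{LD:ext} and the Claim in Proposition~\ref{P:graded} have counterparts in \cite[Lemmas~4.6, 5.3, 5.13]{FPVa}, and openness and boundedness follow the same standard lines as there. No result of \cite{FPVa} is used.

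\subsection*{Outline of the paper}

Sections~\ref{S:curves} and~\ref{S:sheaves} collect standard material on curves and sheaves, in which stability plays no role. Section~\ref{S:Vstab} proves the seesaw property, and Section~\ref{S:ss} the main inequality. In Section~\ref{S:VcJ} we verify the valuative criteria and conclude.

\section{Reduced curves}\label{S:curves}

Let $X$ be a connected reduced projective curve over $k=\overline k$. A \emph{subcurve} is a reduced union of irreducible components. We write $Y\wedge Z$ for the union of the irreducible components common to $Y$ and $Z$, and $Y-Z:=Y\wedge Z^c$. A \emph{partition} of $Y$ is a collection of subcurves with union $Y$, no two of which share an irreducible component. Two subcurves \emph{meet} if they have a point in common. Connected subcurves are nonempty by convention, and ``biconnected'' always refers to the whole curve $X$.

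Let $\pi_0(Y)$ be the set of connected components of $Y$. If $Y\neq\emptyset$, each member of $\pi_0(Y^c)$ meets $Y$. Therefore
\begin{equation}\label{E:bicon}
Y\text{ connected}\ \Longrightarrow\ \pi_0(Y^c)\subseteq\BCon(X).
\end{equation}

By a \emph{family} we mean a flat projective morphism with connected reduced curves as geometric fibers. By a \emph{trait} we mean $\Delta=\Spec R$, where $R$ is a complete discrete valuation ring (DVR) with algebraically closed residue field. Every DVR is dominated by such a ring. We write $t$ for a uniformizer, and $\eta$ and $o$ for the generic and the closed point.

Let $X/\Delta$ be a family, and let $X_1,\dots,X_n$ be the irreducible components of $X_o$, with generic points $\zeta_1,\dots,\zeta_n$. Each $\O_{X,\zeta_v}$ is a DVR with uniformizer $t$, so $X_v$ lies in the closure of exactly one irreducible component of $X_\eta$. Every component of $X_\eta$ occurs in this way. By Hensel's lemma it has a smooth rational point, so it is geometrically irreducible. We may thus identify the subcurves of $X_\eta$ and of $X_{\overline\eta}$. The specialization map
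\[
Y\longmapsto Y_o:=(\overline Y\cap X_o)_{\rm red}
\]
from subcurves of $X_\eta$ to subcurves of $X_o$ commutes with unions and complements. Since $X/\Delta$ is proper, it preserves connectedness, biconnectedness and the relation of meeting. Disjoint subcurves may, however, meet in the limit.

\section{Torsion-free rank-1 sheaves}\label{S:sheaves}

Let $X$ be a connected reduced curve over $k=\overline k$ and let $I$ be a torsion-free sheaf on $X$ or on a subcurve. For a subcurve $Y$, let $\sub YI\subseteq I$ be the subsheaf of sections supported on $Y$, so that $I_Y=I/\sub{Y^c}I$. We set
\[
\Gr_Y I:=I_Y\oplus\sub{Y^c}I .
\]
The \emph{generic support} of a coherent sheaf is the largest subcurve contained in its support.

\begin{remark}\label{R:basic}
We will use the following elementary facts.
\begin{enumerate}[(i)]
\item The sheaves $\sub YI$ and $I_Y$ depend only on $I$ near $Y$, and they split as direct sums over $\pi_0(Y)$. Moreover $\chi(I)=\chi(I_Y)+\chi(\sub{Y^c}I)$.
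\item A subsheaf $E\subseteq I$ with generic support $Y$, where $I$ has rank one, has finite colength in $\sub YI$. Hence $\chi(E)\leq\chi(\sub YI)$. Likewise, a quotient $Q$ with generic support $Y$ satisfies $\chi(Q)\geq\chi(I_Y)$, with equality only if $Q=I_Y$.
\item If $0\to I'\to I\to I''\to0$ is an exact sequence of torsion-free sheaves, then for every subcurve $Z$
\[
\chi(\sub ZI)\leq\chi\big(\sub Z{(I'\oplus I'')}\big),\qquad \chi(I_Z)\geq\chi\big((I'\oplus I'')_Z\big).
\]
Indeed, $0\to\sub Z{I'}\to\sub ZI\to\sub Z{I''}$ is exact and the last map has cokernel of finite length. The second inequality is the first one for $Z^c$.
\end{enumerate}
\end{remark}

For a family $X/S$, the stack of $S$-flat coherent sheaves is algebraic and locally of finite presentation over $S$, with affine diagonal \cite[Tags 0DLY, 0DLZ]{Sta}. It contains $\TF^\chi_{X/S}$ as an open substack.

\subsection{Specializations}\label{S:spec}

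Let $X/\Delta$ be a family over a trait. A \emph{model} of a torsion-free rank-$1$ sheaf on $X_\eta$ is a flat coherent extension $\I$ to $X$ whose special fiber $\I_o$ is torsion-free, necessarily of rank one. If $E\subseteq\I_\eta$ has generic support $Y$, then $\I/(\I\cap E)$ is flat. So the \emph{flat limit} $(\I\cap E)_o$ is a subsheaf of $\I_o$ with generic support $Y_o$ and Euler characteristic $\chi(E)$. The same goes for quotients.

The surface $X$ is Cohen--Macaulay, and a model is a maximal Cohen--Macaulay sheaf. Hence $\I^\vee:=\mathcal{H}om(\I,\omega_{X/\Delta})$ defines an involution on models, which commutes with restriction to the fibers \cite[Thms.~3.3.3, 3.3.5, 3.3.10]{BH}. The dual of any coherent sheaf of generic rank one has depth two at closed points. So every torsion-free rank-$1$ sheaf on $X_\eta$ has a model: extend its dual to a coherent sheaf and dualize. On a fiber, duality is exact on torsion-free sheaves, preserves supports and changes the sign of $\chi$. Thus
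\begin{equation}\label{E:dual}
\chi\big((I^\vee)_Y\big)=-\chi(\sub YI).
\end{equation}

Fix a model $\I$. For $g\in\NN^n$, the \emph{twist} $\I(g)\subseteq\I$ is the coherent subsheaf of sections whose germ at $\zeta_v$ lies in $t^{g_v}\I_{\zeta_v}$ for every $v$. We write $I(g):=\I(g)_o$, and $1_Y\in\NN^n$ for the indicator vector of a subcurve $Y\subseteq X_o$.

\begin{lemma}\label{L:twist}
Each $\I(g)$ is a model of $\I_\eta$. For a subcurve $Y\subseteq X_o$, the following hold.
\begin{enumerate}[(i)]
\item We have $\I(g)/\I(g+1_Y)=I(g)_Y$, and there is an exact sequence
\[
0\to I(g)_Y\to I(g+1_Y)\to\sub{Y^c}{I(g)}\to0 .
\]
\item The number $\chi(\sub Y{I(g)})$ is non-decreasing in $g_v$ if $X_v\subseteq Y$. It is independent of $g_v$ if $X_v$ contains no point of $Y\cap Y^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\I_o$ is torsion-free, $\I(g+1_{X_o})=t\I(g)$. By construction, $\I(g)/\I(g+1_Y)$ has rank one at the generic points of $Y$, and its sections are determined by their germs there. It is therefore torsion-free of rank one on $Y$. Taking $Y=X_o$ shows that $\I(g)$ is a model, and the equality in (i) follows. The exact sequence comes from the inclusions $t\I(g+1_Y)\subseteq t\I(g)\subseteq\I(g+1_Y)$.

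Part (ii): the map $I(g+1_{X_v})\to I(g)$ is an isomorphism away from $X_v$. If $X_v\subseteq Y$, it induces an injection $I(g+1_{X_v})_{Y^c}\to I(g)_{Y^c}$ with cokernel of finite length, which gives the first assertion. If $X_v$ avoids $Y\cap Y^c$, the map is an isomorphism near $Y$ or near $Y^c$, which gives the second.
\end{proof}

\begin{lemma}[Langton]\label{L:Langton}
Let $B\subseteq X_o$ be a subcurve and let $c\in\RR$. If $\chi(\sub B{I(m1_B)})<c$ for all $m\geq1$, then there is a subcurve $Y\subseteq X_\eta$ with $Y_o=B$ and $\chi((\I_\eta)_Y)<c$.
\end{lemma}
\begin{proof}
Put $F_m:=\I(m1_B)/\I((m+1)1_B)$. By Lemma~\ref{L:twist}(i), $F_m\cong\sub B{I((m+1)1_B)}$, so $\chi(F_m)<c$. Multiplication by $t$ gives injections $F_m\to F_{m+1}$ with cokernels of finite length, and these must be isomorphisms for $m\gg0$. Replacing $\I$ by a twist, we may assume that all of them are.

Then $Q_m:=\I/\I(m1_B)$ satisfies $Q_{m+1}/t^mQ_{m+1}=Q_m$. By Grothendieck's existence theorem \cite[III, 5.1.4]{EGA}, there is a quotient $Q$ of $\I$ with $Q/t^mQ=Q_m$ for all $m$. As $t$ is injective on $\bigoplus_m t^mQ/t^{m+1}Q=\bigoplus_mF_m$, Krull's intersection theorem shows that $Q$ is flat. The generic support $Y$ of $Q_\eta$ therefore satisfies $Y_o=B$, and $\chi((\I_\eta)_Y)\leq\chi(Q_\eta)=\chi(F_0)<c$.
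\end{proof}

\section{V-stability conditions}\label{S:Vstab}

Let $\s$ be a V-stability condition of characteristic $\chi$ on a connected reduced curve $X$. We replace it by the half-integers
\[
\phi_Y:=\s_Y-\epsilon_Y/2\qquad(Y\in\BCon(X)),
\]
which satisfy $\lceil\phi_Y\rceil=\s_Y$ and $\phi_Y+\phi_{Y^c}=\chi$. The \emph{dual} $\s^\vee_Y:=\epsilon_Y-\s_Y$ is a V-stability condition of characteristic $-\chi$: it has the same $\epsilon$, and a pair $(a,b)$ in (V2) becomes $(a,a-b)$. Its half-integers are the $-\phi_Y$.

\begin{lemma}[Seesaw property]\label{L:seesaw}
Let $Y\in\BCon(X)$ be partitioned into $Y_1,\dots,Y_r\in\BCon(X)$, and let $d_1,\dots,d_r\in\ZZ$. If $d_i\leq\phi_{Y_i}$ for all $i$, then $\sum_id_i\leq\phi_Y$, and this is strict if one of the hypotheses is strict. The same holds with all inequalities reversed.
\end{lemma}
\begin{proof}
The reversed statement follows by passing to $\s^\vee$. We use induction on $r$, the case $r=1$ being trivial.

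Let $r=2$, and apply (V2) to $Y_1,Y_2,Y^c$. In the cases $(0,0)$ and $(2,1)$ we get $\phi_Y=\phi_{Y_1}+\phi_{Y_2}$, and we are done. In the other two cases $\phi_Y=\phi_{Y_1}+\phi_{Y_2}\pm\frac12$ and $\phi_{Y_1},\phi_{Y_2}\in\ZZ+\frac12$. Then $d_1+d_2\leq\phi_{Y_1}+\phi_{Y_2}-1<\phi_Y$.

Let $r>2$. Some part, say $Y_1$, meets $Y^c$. Choose $Y'\in\pi_0(Y-Y_1)$ and put $Y'':=Y-Y'$. Since $Y$ is connected, all members of $\pi_0(Y-Y_1)$ meet $Y_1$, so $Y''$ is connected. Since $Y_1^c=Y^c\cup(Y-Y_1)$ is connected, $Y'$ meets $Y^c$. Thus $Y'$ and $Y''$ are connected and both meet $Y^c$, so both are biconnected. Each is a union of fewer than $r$ parts. Apply the induction hypothesis to them, and then the case $r=2$.
\end{proof}

\subsection{Families}

For a V-stability condition on a family $X/S$, we use only two instances of the compatibility with \'etale specializations. First, $\s$ is invariant under extensions of the field of a geometric point, so semistability is a property of points of $\TF^\chi_{X/S}$. Second, for every trait mapping to $S$,
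\begin{equation}\label{E:compat}
\s_{Y_o}=\s_Y,\quad\text{and hence}\quad\phi_{Y_o}=\phi_Y,\qquad\text{for all }Y\in\BCon(X_\eta).
\end{equation}

\section{Semistable sheaves}\label{S:ss}

We keep $X$, $\s$ and $\phi$ as at the start of Section~\ref{S:Vstab}. For $I\in\TF^\chi_X(k)$ and $Y\in\BCon(X)$, consider
\[
\text{the \emph{lower bound} }\ \chi(I_Y)\geq\phi_Y\qquad\text{and the \emph{upper bound} }\ \chi(\sub YI)\leq\phi_Y .
\]
The lower bound at $Y$ is equivalent to the upper bound at $Y^c$. So $I$ is semistable if and only if it satisfies all lower bounds, if and only if it satisfies all upper bounds. By \eqref{E:dual}, passing from $(I,\s)$ to $(I^\vee,\s^\vee)$ exchanges the lower and the upper bound at $Y$.

\begin{proposition}\label{P:key}
Let $I\in\TF^\chi_X(k)$ and $Y,Z\in\BCon(X)$. Assume that:
\begin{enumerate}[(a)]
\item $\chi(I_Y)\leq\phi_Y$, and $I$ satisfies the lower bound at every biconnected $A\subsetneq Y$;
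\item $I$ satisfies the upper bound at every biconnected $C\subseteq Z$.
\end{enumerate}
Then $G:=\Gr_YI$ satisfies the upper bound at $Z$.
\end{proposition}
\begin{proof}
\un{Case I}: one of $Z,Z^c$ is disjoint from one of $Y,Y^c$.

The sheaves $G$ and $I$ are isomorphic on $X\setminus Y$ and on $X\setminus Y^c$, hence near $Z$ or near $Z^c$. Since $\chi(G)=\chi(I)$, in both situations $\chi(\sub ZG)=\chi(\sub ZI)\leq\phi_Z$.

\un{Case II}: each of $Z,Z^c$ meets each of $Y,Y^c$.

We have
\[
\sub ZG=\bigoplus_{B\in\pi_0(Z\wedge Y)}\sub B{(I_Y)}\ \oplus\bigoplus_{C\in\pi_0(Z-Y)}\sub CI .
\]
The subcurves $B$ and $C$ partition $Z$. They are biconnected by \eqref{E:bicon}, because $Z^c\cup Y^c$ and $Z^c\cup Y$ are connected. By (b) and Lemma~\ref{L:seesaw}, it suffices to show that $\chi(\sub B{(I_Y)})\leq\phi_B$ for each $B$.

As $Y^c\cup Z=Y^c\cup(Z\wedge Y)$ is connected, $B$ meets $Y^c$. By \eqref{E:bicon} applied to $B\cup Y^c$, every $A\in\pi_0(Y-B)$ is biconnected, and so $\chi(I_A)\geq\phi_A$. Moreover
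\[
\chi(I_Y)=\chi(\sub B{(I_Y)})+\sum_{A\in\pi_0(Y-B)}\chi(I_A).
\]
If $\chi(\sub B{(I_Y)})>\phi_B$, then Lemma~\ref{L:seesaw} gives $\chi(I_Y)>\phi_Y$, contrary to (a).
\end{proof}

To deal with filtrations we need bounds at all subcurves.

\begin{lemma-definition}\label{LD:ext}
Extend $\phi$ by setting $\phi_Y:=\chi-\sum_{Z\in\pi_0(Y^c)}\phi_Z$ for $Y$ connected, and then $\phi_Y:=\sum_{A\in\pi_0(Y)}\phi_A$ for any $Y$. If $I$ is semistable, then
\[
\chi(\sub YI)\leq\phi_Y\leq\chi(I_Y)\quad\text{for every subcurve }Y.
\]
We call $Y$ \emph{tight} for $I$ if $\chi(I_Y)=\phi_Y$. If $Y$ is tight, so is each $A\in\pi_0(Y)$. If $Y$ is tight and connected, so is $Z^c$ for each $Z\in\pi_0(Y^c)$.
\end{lemma-definition}
\begin{proof}
For connected $Y$ we have $\chi(I_Y)=\chi-\sum_Z\chi(\sub ZI)$ and $\chi(\sub YI)=\chi-\sum_Z\chi(I_Z)$, where $Z$ runs over $\pi_0(Y^c)\subseteq\BCon(X)$. Add up the bounds at these $Z$. For general $Y$, sum over $\pi_0(Y)$. Equality in a sum forces equality in each term.
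\end{proof}

\begin{proposition}\label{P:graded}
Let $I$ and $I'$ be semistable, and let $F^\bullet$ be a decreasing filtration of $I$, with $F^m=I$ for $m\ll0$ and $F^m=0$ for $m\gg0$. Assume that each $I/F^m$ has the same generic support and Euler characteristic as some subsheaf of $I'$. Then $\bigoplus_mF^m/F^{m+1}$ is torsion-free of rank one and semistable.
\end{proposition}
\begin{proof}
Let $Y_m$ be the generic support of $I/F^m$. By Lemma-Definition~\ref{LD:ext} and Remark~\ref{R:basic}(ii),
\[
\phi_{Y_m}\leq\chi(I_{Y_m})\leq\chi(I/F^m)\leq\chi(\sub{Y_m}{I'})\leq\phi_{Y_m}.
\]
Hence $Y_m$ is tight for $I$, and $I/F^m=I_{Y_m}$. The graded sheaf is thus obtained from $I$ by applying the operations $\Gr_{Y_m}$ one after another, and it remains to prove the following.

\un{Claim}: If $Y$ is tight for a semistable sheaf $I$, then $\Gr_YI$ is semistable, and all subcurves tight for $I$ are tight for $\Gr_YI$.

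The second assertion follows from the first, because $\phi_Z\leq\chi((\Gr_YI)_Z)\leq\chi(I_Z)$ by Remark~\ref{R:basic}(iii). For biconnected $Y$, the first assertion follows from Proposition~\ref{P:key}. Now if $A$ and $A'$ are disjoint subcurves, Remark~\ref{R:basic}(i) gives
\[
\Gr_{A\cup A'}=\Gr_A\circ\Gr_{A'}\qquad\text{and}\qquad\Gr_{(A\cup A')^c}=\Gr_{A^c}\circ\Gr_{(A')^c}.
\]
So for connected $Y$, the operation $\Gr_Y$ is the composite of the $\Gr_{Z^c}$ with $Z\in\pi_0(Y^c)$. These $Z^c$ are biconnected and tight, and they stay tight at each stage. This proves the Claim for connected $Y$. In general $\Gr_Y$ is the composite of the $\Gr_A$ with $A\in\pi_0(Y)$, and we conclude in the same way.
\end{proof}

\section{V-compactified Jacobians}\label{S:VcJ}

In this section $X/S$ and $\s$ are as in Theorem~\ref{ThmA}. For a DVR $R$ with uniformizer $t$, consider the stacks
\[
\Theta_R:=[\Spec R[x]/\Gm]\qquad\text{and}\qquad\mathrm{ST}_R:=\big[\Spec\big(R[x,y]/(xy-t)\big)/\Gm\big],
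\]
where $x$ and $y$ have weights $-1$ and $1$. Each has a unique closed point $0$, of codimension two. A stack $\X$ with affine diagonal over $S$ is \emph{$\Theta$-complete} (resp.\ \emph{S-complete}) if, for every DVR $R$ over $S$, every $S$-morphism to $\X$ from $\Theta_R\setminus\{0\}$ (resp.\ $\mathrm{ST}_R\setminus\{0\}$) extends over $0$. The extension is then unique. We use the same general existence theorem as \cite{FPVa}.

\begin{fact}[{\cite[Thms.~4.1, 5.2, 5.4]{AHLH}}]\label{F:AHLH}
Let $\X$ be an algebraic stack of finite presentation and with affine diagonal over $S$, whose closed points have linearly reductive stabilizers. If $\X$ is $\Theta$-complete and S-complete, then it has a good moduli space separated over $S$. This space is proper over $S$ if moreover $\X\to S$ satisfies the existence part of the valuative criterion for DVRs, extensions of the DVR being allowed.
\end{fact}

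\begin{proposition}\label{P:open}
The substack $\Jb_{X/S}(\s)$ is open in $\TF^\chi_{X/S}$ and of finite type over $S$.
\end{proposition}
\begin{proof}
Consider a family of torsion-free rank-$1$ sheaves over a Noetherian $S$-scheme $T$.

\un{Claim}: $T$ has a finite stratification such that, on each stratum, the following data of the geometric fibers are constant up to relabelling: the irreducible components, which of them meet, and the numbers $\s_Y$ and $\chi(I_Y)$.

By Noetherian induction we may assume that $T$ is integral, and we may shrink it and pass to a finite cover. So we may assume that the irreducible components of the generic fiber are geometrically irreducible. After shrinking, their closures cut out the irreducible components of every geometric fiber, with constant incidences, and each quotient $I_Y$ of the generic sheaf extends to a flat quotient with torsion-free fibers (generic flatness and \cite[IV, \S9]{EGA}). Then $\chi(I_Y)$ is constant. So is $\s_Y$, by \eqref{E:compat} for traits joining the generic point of $T$ to its other points. This proves the Claim.

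The semistable locus is thus constructible. It is also stable under generization. Indeed, if $\I$ is a model over a trait and $\I_o$ is semistable, taking the flat limit of $(\I_\eta)_Y$ gives
\[
\chi((\I_\eta)_Y)\geq\chi((\I_o)_{Y_o})\geq\phi_{Y_o}=\phi_Y\quad\text{for }Y\in\BCon(X_\eta).
\]
Hence it is open.

For finite type, we may assume that $S$ is affine and connected and that $X$ has a very ample $\O(1)$. Let $p$ be the arithmetic genus of the fibers. By the Claim applied to $\O_X$, there is a $c$ with $\phi_Y\geq-c$ for all subcurves $Y$ of all geometric fibers. Suppose that $I$ is semistable, $m\geq0$ and $H^1(I\otimes\O(m))\neq0$. By duality there is a nonzero map $I\otimes\O(m)\to\omega$. Its image is $I_Y\otimes\O(m)$ for some $Y\neq\emptyset$, and so
\[
m-c\leq\chi(I_Y\otimes\O(m))\leq h^0(\omega)=p .
\]
Hence all semistable sheaves are $m_0$-regular for a single $m_0$. They have the same Hilbert polynomial, so an open subscheme of one Quot scheme surjects onto $\Jb_{X/S}(\s)$, which is therefore quasi-compact.
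\end{proof}

Next we construct semistable limits.

\begin{proposition}\label{P:limits}
If $S=\Delta$ is a trait, every semistable sheaf on $X_\eta$ has a model with semistable special fiber.
\end{proposition}
\begin{proof}
Number the irreducible components of $X_o$ so that $X_v\cup\dots\cup X_n$ is connected for every $v$, and put $U_i:=X_1\cup\dots\cup X_i$. We prove the following by induction on $i$, for all V-stability conditions at once:
\begin{quote}
\emph{every semistable sheaf on $X_\eta$ has a model whose special fiber satisfies the lower bound at all biconnected $Y\subseteq U_i$.}
\end{quote}
For $i=0$ any model will do, and the case $i=n$ is the proposition.

Let $i\geq1$. Apply the induction hypothesis to the dual sheaf and $\s^\vee$, and dualize back. We get a model $\I$ whose special fiber satisfies
\begin{equation}\label{E:upper}
\text{the upper bound at all biconnected }Z\subseteq U_{i-1}.
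\end{equation}
Starting from $g^0=0$, define $g^m\in\NN^n$ and $I^m:=I(g^m)$ as follows. If $I^m$ violates the lower bound at some biconnected subcurve contained in $U_i$, choose such a subcurve $Y_m$ minimal under inclusion, and set $g^{m+1}:=g^m+1_{Y_m}$. Otherwise stop: $\I(g^m)$ is the model we want.

Every $I^m$ satisfies \eqref{E:upper}. Indeed, if $I^m$ does, then so does $\Gr_{Y_m}I^m$ by Proposition~\ref{P:key}, and then so does $I^{m+1}$ by Lemma~\ref{L:twist}(i) and Remark~\ref{R:basic}(iii). It follows that all $Y_m$ lie in $U:=U_{\min(i,n-1)}$: if $i=n$ and $X_n\subseteq Y_m$, then $Y_m^c$ would violate \eqref{E:upper}.

Suppose that the process never stops. Let $W\subseteq U$ be the union of the irreducible components that lie in infinitely many $Y_m$. Replacing $\I$ by some $\I(g^m)$, we may assume that all $Y_m$ lie in $W$. Let $D$ be the connected component of $W^c$ containing $U^c$, and choose $B\in\pi_0(D^c)$. Then $B\subseteq U$ is biconnected. An irreducible component of $B^c$ that meets $B$ lies in $D$. An irreducible component of $B$ that meets $D$ lies in $W$, by the maximality of $D$. Therefore
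\begin{equation}\label{E:boundary}
\text{an irreducible component through a point of $B\cap B^c$ lies in $W$ if and only if it lies in $B$.}
\end{equation}
We now prove two contradictory claims.

\un{Claim 1}: $\chi(\sub B{I^m})<\phi_B$ for infinitely many $m$.

Let $v$ be the largest index with $X_v\subseteq B$. Then $B-X_v\subseteq U_{i-1}$, and $X_v$ meets $U_v^c\subseteq B^c$. By \eqref{E:boundary}, $X_v\subseteq Y_m$ for infinitely many $m$. Fix such an $m$. Since $Y_m$ is connected and lies in $D^c$, it lies in $B$. Since $Y_m\cup B^c$ is connected, all $C\in\pi_0(B-Y_m)$ are biconnected, and they lie in $U_{i-1}$. By Remark~\ref{R:basic}(iii), and then by the choice of $Y_m$, \eqref{E:upper} and Lemma~\ref{L:seesaw},
\[
\chi(\sub B{I^m})\leq\chi\big((I^m)_{Y_m}\big)+\sum_{C\in\pi_0(B-Y_m)}\chi(\sub C{I^m})<\phi_B .
\]

\un{Claim 2}: $\chi(\sub B{I^m})\geq\phi_B$ for all $m\gg0$.

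By Lemma~\ref{L:Langton} and Lemma~\ref{L:generic} below, there is an $N$ with $\chi(\sub B{I(N1_B)})\geq\phi_B$. Let $X_v$ pass through a point of $B\cap B^c$. By \eqref{E:boundary}, we have $g^m_v\geq N$ for $m\gg0$ if $X_v\subseteq B$, and $g^m_v=0$ otherwise. So Lemma~\ref{L:twist}(ii) gives $\chi(\sub B{I^m})\geq\chi(\sub B{I(N1_B)})$ for $m\gg0$.
\end{proof}

The next lemma is needed because a subcurve can become biconnected only in the limit.

\begin{lemma}\label{L:generic}
Let $S=\Delta$ be a trait, $I$ a semistable sheaf on $X_\eta$, and $Y\subseteq X_\eta$ a subcurve such that $B:=Y_o$ is biconnected. Then $\chi(I_Y)\geq\phi_B$.
\end{lemma}
\begin{proof}
Every $A\in\pi_0(Y)$ meets $Y^c$, so every $A_o$ is connected and meets $B^c$. Hence the $A_o$ are biconnected, and they partition $B$. By Lemma~\ref{L:seesaw} it suffices to show that $\chi(I_A)\geq\phi_{A_o}$, that is, $\chi(\sub{A^c}I)\leq\phi_{A_o^c}$. The subcurves $Z\in\pi_0(A^c)$ are biconnected, so $\chi(\sub ZI)\leq\phi_Z=\phi_{Z_o}$. The $Z_o$ partition $A_o^c$, and we apply Lemma~\ref{L:seesaw} once more.
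\end{proof}

\begin{remark}\label{R:V2}
Proposition~\ref{P:limits} fails without (V2), contrary to the remark following \cite[Prop.~6.14]{FPVa}. Let a smooth plane cubic degenerate to a triangle $X_1\cup X_2\cup X_3$, and put $\chi=0$, $\s_{X_v}=2$ and $\s_{X_v^c}=-2$. Then (V1) and \eqref{E:compat} hold, and $\O_{X_\eta}$ is semistable. For $I\in\TF^0_{X_o}$, the cokernel of $I\to\bigoplus_vI_{X_v}$ has length at most $3$. Thus $\sum_v\chi(I_{X_v})\leq3$, and no sheaf on $X_o$ is semistable.
\end{remark}

We come to the two remaining criteria.

\begin{proposition}\label{P:complete}
The stack $\Jb_{X/S}(\s)$ is $\Theta$-complete and S-complete.
\end{proposition}
\begin{proof}
We may assume that $S=\Spec R$ for a DVR $R$. Let $P$ be either $R[x]$, with $y:=t$, or $R[x,y]/(xy-t)$. In both cases $x,y$ is a regular system of parameters at $0$. We will extend the given family to a finitely generated graded $\O_X\otimes_RP$-module $M$ on which $x,y$ is a regular sequence. Such an $M$ is flat over $P$, by the local criterion. By openness, it then suffices to show that $M/(x,y)M$ is torsion-free of rank one and semistable. The constructions of $M$ below commute with extensions of $R$, so for this last step we may assume that $\Spec R$ is a trait.

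\un{$\Theta$-completeness}. A morphism from $\Theta_R\setminus\{0\}$ amounts to a semistable family $\I$ on $X$ and a finite decreasing filtration $F_\eta^\bullet$ of $\I_\eta$ whose graded sheaf $G=\bigoplus_mG^m$ is semistable. Put $M_m:=\I\cap F^m_\eta$ and $M:=\bigoplus_mM_m$, with $x$ acting by the inclusions $M_m\subseteq M_{m-1}$. The sheaves $\I/M_m$, and hence the $M_m/M_{m+1}$, are flat over $R$. So $x,y$ is a regular sequence, and $M/(x,y)M$ is the graded sheaf of the filtration $F^m:=(M_m)_o$ of $\I_o$.

By Proposition~\ref{P:limits}, $G$ has a model $\I'$ with $\I'_o$ semistable. The subsheaf $\bigoplus_{l<m}G^l$ of $G$ has the same generic support and Euler characteristic as $\I_\eta/F^m_\eta$. Its flat limit in $\I'_o$ thus has the same generic support and Euler characteristic as $\I_o/F^m$, and Proposition~\ref{P:graded} applies.

\un{S-completeness}. A morphism from $\mathrm{ST}_R\setminus\{0\}$ amounts to two semistable families $\I,\I'$ on $X$ with an identification $\I_\eta=\I'_\eta$. Put $M_m:=\I\cap t^m\I'$ and $M:=\bigoplus_mM_m$. Let $x$ act by the inclusions, and $y$ by $t\colon M_m\to M_{m+1}$. We have $M_m=\I$ for $m\ll0$ and $M_m=t^m\I'$ for $m\gg0$, so $M$ is finitely generated and extends the given family.

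Division by $t^m$ embeds $E_m:=M_m/M_{m+1}$ in $\I'_o$, and it turns $y\colon E_m\to E_{m+1}$ into an inclusion. So $x,y$ is a regular sequence. Let $F^m:=M_m/tM_{m-1}$, which is the image of $M_m$ in $\I_o$. The part of $M/(x,y)M$ of degree $m$ is
\[
F^m/F^{m+1}=M_m/(M_{m+1}+tM_{m-1})=E_m/E_{m-1}.
\]
Hence $\I_o/F^m$ and the subsheaf $E_{m-1}\subseteq\I'_o$ have finite filtrations with the same graded pieces, and Proposition~\ref{P:graded} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Proposition~\ref{P:open}, the stack $\Jb_{X/S}(\s)$ is open in $\TF^\chi_{X/S}$, and it is of finite presentation with affine diagonal over $S$. Let $I$ be a geometric point, defined over $k=\overline k$. The finite-dimensional algebra $\End(I)$ embeds in the product of the function fields of the irreducible components of the fiber. It is therefore $k^r$ for some $r$, and $\Aut(I)=\Gm^r$ is linearly reductive. Propositions~\ref{P:limits} and~\ref{P:complete} provide the other hypotheses of Fact~\ref{F:AHLH}, which gives a good moduli space proper over $S$.
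\end{proof}

\begin{thebibliography}{AHLH23}

\bibitem[AHLH23]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth. Existence of moduli spaces for algebraic stacks. \emph{Invent. Math.}, 234:949--1038, 2023.

\bibitem[AK80]{AK} A.~Altman and S.~Kleiman. Compactifying the Picard scheme. \emph{Adv. Math.}, 35:50--112, 1980.

\bibitem[Alp13]{Alp} J.~Alper. Good moduli spaces for Artin stacks. \emph{Ann. Inst. Fourier}, 63:2349--2402, 2013.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay rings}. Revised edition, Cambridge University Press, 1998.

\bibitem[Bla77]{Bla} R.~G.~Bland. A combinatorial abstraction of linear programming. \emph{J. Combin. Theory Ser. B}, 23:33--57, 1977.

\bibitem[BN07]{BN} M.~Baker and S.~Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv. Math.}, 215:766--788, 2007.

\bibitem[Cap94]{Cap} L.~Caporaso. A compactification of the universal Picard variety over the moduli space of stable curves. \emph{J. Amer. Math. Soc.}, 7:589--660, 1994.

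\bibitem[Cre]{Cre} N.~Crepeau. Stability conditions and subdivisions of Lawrence polytopes. Preprint arXiv:2610.00591.

\bibitem[EGA]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique III$_1$, IV$_3$. \emph{Publ. Math. IH\'ES}, 11, 1961, and 28, 1966.

\bibitem[Est01]{Est} E.~Esteves. Compactifying the relative Jacobian over families of reduced curves. \emph{Trans. Amer. Math. Soc.}, 353:3045--3095, 2001.

\bibitem[FPVa]{FPVa} M.~Fava, N.~Pagani and F.~Viviani. A new class of compactified Jacobians for families of reduced curves. Preprint arXiv:2505.08609.

\bibitem[FPVb]{FPVb} M.~Fava, N.~Pagani and F.~Viviani. A complete theory of smoothable compactified Jacobians of nodal curves. Preprint arXiv:2412.03532.

\bibitem[FPVc]{FPVc} M.~Fava, N.~Pagani and F.~Viviani. A complete classification of modular compactifications of the universal Jacobian. Preprint arXiv:2603.05455.

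\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn. \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[Lan75]{Lan} S.~G.~Langton. Valuative criteria for families of vector bundles on algebraic varieties. \emph{Ann. of Math.}, 101:88--110, 1975.

\bibitem[LV78]{LV} M.~Las Vergnas. Extensions ponctuelles d'une g\'eom\'etrie combinatoire orient\'ee. In \emph{Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976)}, 265--270. CNRS, 1978.

\bibitem[OS79]{OS} T.~Oda and C.~S.~Seshadri. Compactifications of the generalized Jacobian variety. \emph{Trans. Amer. Math. Soc.}, 253:1--90, 1979.

\bibitem[PT23]{PT23} N.~Pagani and O.~Tommasi. Geometry of genus one fine compactified universal Jacobians. \emph{Int. Math. Res. Not.}, 2023(10):8495--8543, 2023.

\bibitem[PT24]{PT24} N.~Pagani and O.~Tommasi. Stability conditions for line bundles on nodal curves. \emph{Forum Math. Sigma}, 12:e87, 2024.

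\bibitem[Rud97]{Rud} A.~Rudakov. Stability for an abelian category. \emph{J. Algebra}, 197:231--245, 1997.

\bibitem[Sim94]{Sim} C.~Simpson. Moduli of representations of the fundamental group of a smooth projective variety I. \emph{Publ. Math. IH\'ES}, 79:47--129, 1994.

\bibitem[Sta]{Sta} The Stacks project authors. \emph{The Stacks project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Viv]{Viv} F.~Viviani. On the classification of fine compactified Jacobians of nodal curves. Preprint arXiv:2310.20317.

\end{thebibliography}
\end{document}
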